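\documentclass[reprint,prl]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Weff}{W_{\text{eff}}}
\newcommand{\Wd}{W_{\text{d}}}
\newcommand{\Wa}{W_{\text{a}}}
\newcommand{\Wq}{W_{\text{q}}}

\begin{document}

\title{A Sharp Capacity Law for Quantum Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic question about a quantum neural network (QNN) is how much it can memorize. Wright and McMahon bounded the memory capacity $C$ by the information $W$ that training can write into the parameters. That bound ignores the cost of reading the parameters, and it diverges with their precision. Here we replace it by an asymptotic equality, including the leading constant. Consider $P$ trainable angles, each used $K$ times in each of $S$ shots, with dephasing probability $p$ per use. At small error, the best such QNN stores $\frac{P}{2}\log_2[SK\min(PK,1/p)]$ bits, to leading order as the argument of the logarithm grows. A trainable state of dimension $D$, of which $R$ copies are consumed per prediction, adds $\frac12\log_2\binom{R+D^2-1}{R}$ bits, both for $R\ll D^2$ and for $R\gg D^2$. The upper bound allows any architecture, training method and adaptive readout, and we construct networks that attain it on random inputs. As a consequence we obtain the optimal constant in the worst-case generalization bound for these QNNs.
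\end{abstract}
\maketitle

Quantum neural networks (QNNs) are quantum circuits whose gate angles, or whose ancillary states, are fitted to data. A long-established measure of a learning machine's expressive power is its memory capacity $C$, the number of arbitrary label bits it can be trained to reproduce \cite{Cover}. Wright and McMahon \cite{WM} brought this measure to QNNs and proved $C\le W$, where $W$ is the information that training can store in the parameters. They concluded that classical parameters give QNNs no capacity advantage, while a trainable state of dimension $D$, for which $W\propto D^2-1$, might give an exponential one. For one reservoir computer they also argued that $C$ grows logarithmically with the number of shots.

How much of $W$ can a QNN use? An angle or a density matrix can be specified to any precision, but it influences a prediction only through finitely many gates or copies. Nayak's bound on random access codes \cite{Nayak,ANTV}, applied to learning by Aaronson \cite{Aaronson}, limits $R$ copies of a state to $O(R\log D)$ bits. For fixed $D$ and $R\to\infty$, Hayashi showed that the copies carry $\frac{D^2-1}{2}\log R+O(1)$ bits \cite{Hayashi}. Tomography identifies $R\sim D^2$ as the scale between these behaviors \cite{Haah,OW}. Kvashchuk \textit{et al.} \cite{Kvashchuk} found the most distinguishable large ensembles of pure and of classical states given $R$ copies. They also showed that mixed states can do better and bounded their performance, with asymptotics at fixed $D$.

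For trainable gates, upper bounds follow from pseudo-dimension \cite{CaroDatta} and covering numbers \cite{Caro}. The latter give $O(P\log P)$ for $P$ gates, and two recent works address the need for the logarithm. Wang \cite{Wang} studied a \textit{sequential} capacity, in which each query may depend on the correct answers to earlier ones. He showed that $P$ phase gates reach $P+\frac P2\log P$ in that model when $P$ is a power of two, and he determined the order of growth under noise. A shattered set of size $\Theta(P\log[(K+1)P])$, for gates used $K$ times each, has been announced in Ref.~\cite{Senge}. In both works the upper and lower bounds are stated to match up to constant factors.

Here we determine the capacity to leading order, jointly in the number of angles, their reuse, the shots, the noise, and the dimension and copy number of a parameter state. Beyond the results above, we obtain the exact constant for angles, with inputs that are random and know nothing of other labels. We also obtain the law for a parameter state when $D$ and $R$ grow together.

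The intuition is that capacity counts readable information. A single shot reveals little about the parameters, but different inputs can ask about different parts of them. If the angles obey a few linear constraints, an input can direct almost the entire circuit at one angle and resolve it to about $1/\sqrt P$. We show that no network can exploit a substantially finer resolution.

\textit{Definitions:} Logarithms are base 2, and $h$ is the binary entropy. A machine has up to three kinds of trainable parameters, together denoted $w$:
\begin{enumerate}
\item $\Wd$ digital bits, which it may read freely.
\item $P$ real angles $\theta_j$, which enter through gates $e^{i\theta_j\Pi}$ with $\Pi$ any projector. This includes Pauli rotations and controlled phases. Each use independently suffers dephasing, $\theta_j\to\theta_j+\pi$, with known probability $0\le p\le1/4$.
\item A density matrix $\rho$ of dimension $D\ge2$.
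\end{enumerate}
Given a classical or quantum input, the machine performs at most $S$ shots and returns a classical label. A shot is a circuit containing each angle at most $K$ times, interleaved with arbitrary operations that do not depend on $\theta$ or $\rho$, and ending in a measurement. The circuit may depend on the input, the digital bits and the earlier outcomes. Only classical information passes between shots. In total $R$ copies of $\rho$ may be consumed, divided among the shots in any way.

A labelling of $N$ inputs by $m$-bit labels is \textit{fitted with error} $\delta$ if, for some $w$, the error probability averaged over the $Nm$ bits is at most $\delta$. Following Ref.~\cite{WM}, we take inputs in general position, that is, independent and uniform over the machine's input space. The capacity $C_\delta$ is the largest $Nm$ for which, with probability at least $1/2$ over the inputs, every labelling is fitted with error $\delta$. We allow a tolerance $0<\delta<1/2$ because measurement outcomes are random.

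In place of $W$ we use $\Weff=\Wd+\Wa+\Wq$, with
\begin{align}
\Wa&=\frac P2\log G,\qquad G=SK\min(PK,1/p),\label{Wa}\\
\Wq&=\frac12\log\binom{R+D^2-1}{R}.\label{Wq}
\end{align}
Terms that belong to an absent kind of parameter are zero throughout. We write $\Gamma=\max(R/D^2,D^2/R)$.

Our main result is the following.

\textit{Theorem:} Fix $0<\delta<1/2$.

(i) Every machine obeys $[1-h(\delta+\eta)]\,C_\delta\le B_\eta$ for all $0<\eta\le1/2-\delta$, where
\begin{equation}\label{Beta}
B_\eta=\Weff+\frac P2\log\frac{16}{\eta}+\min\Big\{\frac R2,\,D\log(2+\ln R)\Big\}.
\end{equation}
The bound also holds for specially chosen inputs.

(ii) Let the resources vary in any way such that $\Wd\to\infty$, $G\to\infty$ and $\Gamma\to\infty$, each condition being required only if that kind of parameter is present. Then the largest capacity among machines with those resources is
\begin{equation}\label{main}
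C_\delta=(1+o(1))\,\frac{\Weff}{1-h(\delta)}.
\end{equation}

The theorem rests on three lemmas, proved in the Supplemental Material (SM). The first replaces the parameters by a memory of limited information content.

\textit{Lemma 1:} For $0<\eta\le1$, one can encode $w$ into a memory $E$ with two properties. For each input, a measurement on $E$ that is independent of $w$ reproduces the probability of every output event to within $\eta$. For every distribution of $w$, the mutual information obeys $I(w:E)\le B_\eta$.

The other two build the network. We say a machine has \textit{cells} of sizes $b_j$ with \textit{read error} $\epsilon$ if any list of symbols $z_j$, from alphabets of sizes $2^{b_j}$, can be written into $w$ so that one prediction returns any requested $z_j$ with probability at least $1-\epsilon$.

\textit{Lemma 2:} Under the conditions of (ii), there are machines with read error $o(1)$ whose cells satisfy $\min_jb_j\to\infty$ and $\sum_jb_j\ge(1-o(1))\Weff$.

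\textit{Lemma 3:} Suppose a machine has cells with read error $\epsilon$ and $\min_jb_j\to\infty$. Fix $0<\delta_0<1/2$ and let $N/\sum_jb_j\to1/[1-h(\delta_0)]$. Then a machine with the same resources fits all binary labellings of $N$ random inputs with error $\delta_0+\epsilon+o(1)$, with probability $1-o(1)$.

\textit{Proof of the theorem:} For (i) we apply Nayak's argument \cite{Nayak} to the memory of Lemma 1. Fix inputs on which every labelling is fitted. Draw the label bits $Y_1,\dots,Y_{Nm}$ uniformly, and let $w$ fit them. From $E$, bit $i$ can be guessed with some error $e_i$, and the $e_i$ average to at most $\delta+\eta$. Therefore
\begin{align*}
B_\eta\ge I(Y:E)&\ge\sum_iI(Y_i:E)\ge\sum_i[1-h(e_i)]\\
&\ge Nm\,[1-h(\delta+\eta)].
\end{align*}
The four steps use data processing, independence of the $Y_i$, the Holevo and Fano inequalities, and concavity of $h$.

For the upper bound in (ii), take $\eta=1/\log G$, or any $\eta\to0$ if there are no angles. The second term of Eq.~\eqref{Beta} is then $o(\Wa)$, and the third is $o(\Wq)$ (see SM). For the lower bound, combine Lemmas 2 and 3 with $\delta_0<\delta$, and let $\delta_0\to\delta$. $\square$

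The lower bound does not rely on sacrificing some inputs. If each input simply names one bit of one cell, Lemma 2 gives $(1-o(1))\Weff$ inputs on which every label is returned correctly with probability $1-o(1)$.

For a quantum parameter, Eq.~\eqref{Wq} reduces to
\begin{equation}\label{regimes}
\Wq\simeq\begin{cases}R\log(D/\sqrt R),&R\ll D^2,\\[2pt]\frac{D^2-1}{2}\log(R/D^2),&R\gg D^2.\end{cases}
\end{equation}
The second line has the form proposed in Ref.~\cite{WM}, and it fixes the usable precision at $\frac12\log(R/D^2)$ bits per matrix element. For $n$ qubits and $\text{poly}(n)$ copies, the first line gives $Rn$ bits, which a classical probability distribution on $n$ bits also attains (see SM). In between, mixed states are essential. At $R=D$, copies of a pure state lie in the symmetric subspace, and samples of a classical distribution are summarized by their histogram. Both carry at most $\log\binom{2D-1}{D}<2D$ bits. The capacity is instead $\frac12D\log D$ at small error, attained by states of rank $\lceil\sqrt R\,\rceil$.

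As a concrete example with angles, consider one noiseless layer of gates $\text{diag}(1,e^{i\theta_j})$, one per qubit, run once. Let $k$ be prime and $t\le k$. Attach a data angle $\theta_e$ to each point $e$ of the plane $\mathbb Z_k^2$. Attach a check angle to each of the $tk$ lines $\ell$ with slope in $\{0,\dots,t-1\}$, and train it to
\begin{equation}\label{check}
\theta_\ell=-\sum_{e\in\ell}\theta_e .
\end{equation}
This is an availability code of the kind used in distributed storage \cite{Rawat,FVY}, taken over the circle instead of a finite field.

Suppose the input asks for the point $e$. For each of the $t$ lines through $e$, group its check qubit with its data qubits other than $e$. The groups are disjoint, because two such lines meet only at $e$. By Eq.~\eqref{check}, each group's state $\ket{0\cdots0}$ gains the phase $\theta_e$ relative to $\ket{1\cdots1}$. Counting qubit $e$ itself, the layer therefore applies $\theta_e$ to $t+1$ logical qubits.

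Now prepare a counter in the state $\sum_{\tau=0}^t\ket\tau/\sqrt{t+1}$, set the first $\tau$ logical qubits to one, apply the layer, and undo the setting. The counter acquires the phases $e^{i\tau\theta_e}$, as in parallel phase estimation \cite{GLM}. If $\theta_e$ is a multiple of $2\pi/(t+1)$, a Fourier measurement returns it with certainty. Thus $P=k^2+tk$ gates give error-free random access to $k^2\log(t+1)$ bits. For $k=101$ and $t=15$, this is $40804$ bits from $11716$ gates. For $t=\lfloor k/\log k\rfloor$ it is $(\frac12-o(1))P\log P$ bits, which is optimal by the theorem. By comparison, $P$ classical coins with trainable biases, each tossed once, carry at most $P$ bits.

Equation~\eqref{Wa} also shows what each resource is worth. Each angle earns $\frac12\log(SK)$ bits from repetition. It earns a further $\frac12\log\min(PK,1/p)$ bits from the number of trainable gates that can act coherently. The cutoff at $1/p$ agrees with the scaling found for sequential capacity in Ref.~\cite{Wang}.

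The same quantity governs generalization. For binary labels, any data distribution and any training rule, the expected gap between test and training error on $N$ examples satisfies (see SM)
\begin{equation}\label{gen}
\text{gap}\le\sqrt{\frac{B_\eta\ln2}{2N}}+2\eta .
\end{equation}
In the limit (ii) with $N/\Weff\to\alpha>1$, the right side tends to $\sqrt{\ln2/(2\alpha)}$. Our networks, trained on random labels, attain this value up to a factor $1-O(1/\alpha)$. For $P$ noiseless gates used once, and large $\alpha$, the worst-case gap is therefore $\sqrt{P\ln P/(4N)}$ to leading order. This supplies the optimal constant for the $O(\sqrt{P\log P/N})$ scaling of Ref.~\cite{Caro} in this setting.

\textit{Conclusion:} We have replaced the inequality $C\le W$ by an asymptotic equality that holds for parameters of unlimited precision and depends only on the resources spent on a prediction. It describes the best architecture with classical outputs. A particular architecture, or a particular training method, may achieve less. Two questions remain open. When $R$ is proportional to $D^2$, our bounds give a capacity $\Theta(D^2)$ but not its constant. For $D^{\Omega(1)}\le R\ll D^2$, our construction measures the copies jointly, and we do not know whether separate or efficient measurements can match it. For $R=D^{o(1)}$ and for $R\gg D^2$, separate measurements suffice.

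\onecolumngrid
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{A Sharp Capacity Law for Quantum Neural Networks: Supplemental Material}

\subsection{Information carried by the angles}

The memory of Lemma 1 consists of the digital bits, a random classical record $T$ of the angles, and the state $\rho^{\otimes R}$. Given $w$, these parts are independent, so subadditivity of entropy gives
\begin{equation}\label{split}
I(w:E)\le\Wd+I(w:T)+I(w:\rho^{\otimes R}).
\end{equation}
The measurement on $E$ runs the machine with angles taken from $T$. We give two choices of $T$, one for each branch of the minimum in $G$.

\textit{Random rounding.} Mixing nearby gates is known to suppress errors quadratically \cite{Mixing} (see also Ref.~\cite{Wang}). Here the same rounded angle is reused in $S$ adaptive shots, and we need the error to grow only linearly in $S$. Let $F(\theta)$ be the probability of any output event, for a fixed input and fixed other parameters. We claim that
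\begin{equation}\label{curv}
|\partial^2F/\partial\theta_j^2|\le\tfrac32SK^2 .
\end{equation}

Primes denote derivatives in $\theta_j$. Fix the outcomes of the earlier shots, and purify the current shot, including its noise and its copies of $\rho$. Its outcome probabilities are $f(a)=\|\Pi_a\psi\|^2$, for orthogonal projectors $\Pi_a$ and a unit vector $\psi$. Up to a global phase, each gate has the generator $\Pi-1/2$, of norm $1/2$. Hence $\|\psi'\|\le K/2$ and $\|\psi''\|\le K^2/4$. By Cauchy--Schwarz,
\begin{equation}\label{oneshot}
\sum_a|f''(a)|\le2\|\psi''\|+2\|\psi'\|^2\le K^2,\qquad
\sum_{a:f(a)>0}\frac{f'(a)^2}{f(a)}\le4\|\psi'\|^2\le K^2 .
\end{equation}
A complete list of outcomes has probability $q=\prod_{s=1}^Sf_s$, where $f_s$ is conditional on the earlier outcomes. Then
\[
q''=\sum_sf_s''\prod_{u\ne s}f_u+\sum_{s\ne s'}f_s'f_{s'}'\prod_{u\ne s,s'}f_u .
\]
For each term of the first sum, add absolute values over all outcomes, starting from the last shot. By Eq.~\eqref{oneshot}, the first sum contributes at most $SK^2$ to $\sum|q''|$.

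The second sum vanishes where $q=0$, because $f_s=0$ implies $f_s'=0$. Elsewhere it equals $q[(\sum_sl_s)^2-\sum_sl_s^2]$, with $l_s=f_s'/f_s$. Each $l_s$ has mean zero given the earlier outcomes, so $\mathbb E(\sum_sl_s)^2=\sum_s\mathbb E\,l_s^2\le SK^2$. Altogether $\sum|q''|\le3SK^2$. Since $\sum q''=0$, Eq.~\eqref{curv} follows.

Now round each angle independently to one of its two neighboring multiples of $2\pi/M$, with probabilities that preserve its mean. Let $T$ be the result modulo $2\pi$. Each rounding has variance at most $\pi^2/M^2$. Rounding one angle at a time and using Taylor's theorem, we find
\[
|\mathbb EF(T)-F(\theta)|\le P\cdot\frac12\cdot\frac32SK^2\cdot\frac{\pi^2}{M^2}\le\eta
\qquad\text{for}\qquad M=\Big\lceil\sqrt{8PSK^2/\eta}\,\Big\rceil .
\]
With this choice, $I(w:T)\le P\log M\le\frac P2\log(16PSK^2/\eta)$.

\textit{Noisy angles.} For $p>0$ we may instead use the classical simulation method of quantum metrology \cite{DKG}. A noisy gate multiplies the off-diagonal block $\Pi X(1-\Pi)$ of an operator $X$ by $(1-2p)e^{i\theta}$, and it leaves the diagonal blocks unchanged. So does a noiseless gate of angle $\theta+\xi$, averaged over a centered Gaussian $\xi$ of variance $\sigma^2=-2\ln(1-2p)\ge4p$.

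Let $T$ hold $SK$ independent values of $\theta_j+\xi$ for each $j$, with $\theta_j\in[-\pi,\pi]$. This simulates the machine exactly. The sample mean is sufficient for $\theta_j$, so the capacity formula for the Gaussian channel gives
\[
I(w:T)\le\frac P2\log\Big(1+\frac{\pi^2SK}{4p}\Big)\le\frac P2\log\frac{3SK}{p}.
\]
We use rounding if $PK\le1/p$, and noisy angles otherwise. In both cases $I(w:T)\le\Wa+\frac P2\log(16/\eta)$.

\subsection{Information carried by the parameter state}

We use the following standard facts \cite{FH,CM}. Schur--Weyl duality gives $(\mathbb C^D)^{\otimes R}=\bigoplus_\lambda\mathcal Q^D_\lambda\otimes\mathcal P_\lambda$, where $\lambda$ runs over partitions of $R$ with at most $D$ rows. On each block, $\rho^{\otimes R}$ acts only on $\mathcal Q_\lambda^D$. Its largest eigenvalue there is $\prod_i\rho_i^{\lambda_i}$, where $\rho_1\ge\rho_2\ge\cdots$ is the spectrum of $\rho$. Also $\dim\mathcal P_\lambda\le R!/\prod_i\lambda_i!$. Counting the operators that commute with all permutations gives
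\[
\sum_\lambda(\dim\mathcal Q_\lambda^D)^2=\binom{R+D^2-1}{R}=2^{2\Wq}.
\]

By Gibbs' inequality, $\prod_i\rho_i^{\lambda_i}\le\mu_\lambda:=\prod_i(\lambda_i/R)^{\lambda_i}$. Let $\Omega$ equal $\mu_\lambda$ times the identity on block $\lambda$, so that $\rho^{\otimes R}\le\Omega$ for every $\rho$. The mutual information is at most the average relative entropy to any fixed state. Choosing the state $\Omega/\tr\Omega$, and using operator monotonicity of the logarithm, we get $I(w:\rho^{\otimes R})\le\log\tr\Omega$. Put $\nu_\lambda=\mu_\lambda R!/\prod_i\lambda_i!$. Cauchy--Schwarz gives
\[
\tr\Omega\le\sum_\lambda\nu_\lambda\dim\mathcal Q_\lambda^D\le2^{\Wq}\Big(\sum_\lambda\nu_\lambda^2\Big)^{1/2}.
\]

We bound the last sum in two ways. Each $\nu_\lambda$ is a multinomial probability, so the sum is at most the number of partitions, which is at most $2^R$. Alternatively, Stirling's bounds $\sqrt{2\pi n}\,(n/e)^n\le n!\le e\sqrt n\,(n/e)^n$ and $\lambda_1\ge R/D$ give
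\[
\nu_\lambda^2\le\frac{e^2R}{\prod_{i:\lambda_i>0}2\pi\lambda_i}\le2D\prod_{i\ge2:\,\lambda_i>0}\frac1{\lambda_i}.
\]
Summing over $\lambda_2,\dots,\lambda_D\in\{0,\dots,R\}$ yields $\sum_\lambda\nu_\lambda^2\le2D(2+\ln R)^{D-1}\le(2+\ln R)^{2D}$. Hence
\begin{equation}\label{qbound}
I(w:\rho^{\otimes R})\le\Wq+\min\{R/2,\ D\log(2+\ln R)\}.
\end{equation}
Together with Eq.~\eqref{split} and the previous section, this proves Lemma 1.

It remains to check that the last term is $o(\Wq)$ as $\Gamma\to\infty$. The bounds $(n/k)^k\le\binom nk\le(en/k)^k$ give
\begin{equation}\label{Wqasym}
\Wq=\tfrac12\min(R,D^2-1)\,[\log\Gamma+O(1)],
\end{equation}
which is Eq.~\eqref{regimes}. If $R\le D^2$, then $R/2=o(\Wq)$. If $R\ge D^2$, then $2+\ln R\le(2+\ln\Gamma)(1+\ln D)$, so $D\log(2+\ln R)=o(D^2\log\Gamma)$.

\subsection{Achieving the bound with angles}

A prediction reads only one cell, so we can prove Lemma 2 separately for each kind of parameter. The digital bits form one cell of size $\Wd$. For the angles, let $\eta=1/\log G\le1/4$ and $\Lambda=\min(PK,1/p)$, so that $G=SK\Lambda$. We construct at least $(1-2\eta)P$ cells, each with at least $\eta^3\sqrt G/68$ symbols and read error at most $3\eta$. Their total size is at least $(1-o(1))\Wa$, as required.

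\textit{Blocks.} Suppose first that $\eta\Lambda\ge1$, and set
\[
K'=\min(K,\lfloor\eta\Lambda\rfloor),\qquad P'=\lfloor\eta\Lambda/K'\rfloor .
\]
Then $\eta\Lambda/2\le P'K'\le\eta\Lambda$. If $K'<K$ we have $P'=1$, and if $K'=K$ we have $P'\le\eta P$.

If $P'<8$, let every angle be a data angle in a block of its own, and put $t=0$. Otherwise, Bertrand's postulate gives a prime $k$ with $P'/8<k^2\le P'/2$. Put $t=\lfloor\eta k\rfloor$, and divide the angles into blocks of size $k^2+tk\le P'$, each obeying Eq.~\eqref{check}. Fewer than $\eta P$ angles are left over. In either case there are at least $(1-\eta)P/(1+\eta)\ge(1-2\eta)P$ data angles, and each will be one cell.

\textit{Probes.} As in the main text, one use of each gate in a block applies a chosen data angle $\theta$ to $t+1$ logical qubits. With $K'$ layers we have $L=(t+1)K'$ logical uses. Number them $1,\dots,L$. During use $u$, set the logical qubit to one exactly when a counter $\tau\in\{0,\dots,L\}$ satisfies $\tau\ge u$, and uncompute afterwards. Without noise this implements $\ket\tau\mapsto e^{i\tau\theta}\ket\tau$ up to a global phase. We call this operation a probe.

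A probe involves a known number $n\le P'K'$ of gates, so $np\le\eta$. The resources allow $J=S\lfloor K/K'\rfloor\ge SK/(2K')$ probes. For both kinds of block we have $(t+1)^2\ge\eta^2P'/8$, and so
\begin{equation}\label{LJ}
L^2J\ge\frac{\eta^2P'K'SK}{16}\ge\frac{\eta^3G}{32}.
\end{equation}

\textit{Symbols.} A cell stores a pair $(a,\beta)$ through
\[
\theta=\frac{2\pi a}{L+1}+\frac\beta L,\qquad a\in\{0,\dots,L\},\qquad\beta\in\{0,\Delta,2\Delta,\dots\}\cap[0,\eta],\qquad\Delta=\frac{8}{\sqrt{\eta(J-1)}}.
\]
If $J=1$ we allow only $\beta=0$. For every $J$, there are at least $\eta^{3/2}\sqrt J/12$ values of $\beta$. By Eq.~\eqref{LJ}, there are at least $\eta^3\sqrt G/68$ symbols.

\textit{Reading.} Apply the first probe to the uniform superposition of the counter, and measure in the Fourier basis. With probability at least $1-\eta$, no dephasing occurs. In that case the outcome is $a$ with probability
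\[
\Big|\frac1{L+1}\sum_{\tau=0}^Le^{i\tau\beta/L}\Big|^2\ge\cos^2(\beta/2)\ge1-\eta .
\]
Apply each remaining probe to $(\ket0+\ket L)/\sqrt2$. Remove the now known phase $2\pi aL/(L+1)$, and measure Pauli $Y$ on these two levels. Each dephasing event flips their relative sign. The outcomes are therefore independent, with mean $v\sin\beta$, where $v=(1-2p)^n\ge1-2\eta\ge1/2$.

Different values of $\beta$ give means at least $\Delta/4$ apart. By Chebyshev's inequality, rounding the sample mean identifies $\beta$ except with probability $64/[(J-1)\Delta^2]=\eta$. The total read error is at most $3\eta$.

Finally, suppose $\eta\Lambda<1$. Let every angle be a cell and every single gate a probe, so that $L=1$, $J=SK>\eta G$ and $v=1-2p\ge1/2$. Fix $a=0$ and omit the Fourier step. The same reading of $\beta$ gives at least $\eta^2\sqrt G/12$ symbols, with read error at most $\eta$.

\subsection{Achieving the bound with a parameter state}

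Let $\eta=1/\log\Gamma$, with $\Gamma$ large.

\textit{Few copies, $R\ll D^2$.} We build one large cell. Let $r=\lceil\sqrt R\,\rceil\le D/2$. Draw independent Haar-random projectors $\Pi_1,\dots,\Pi_M$ of rank $r$, and store the symbol $z$ as $\rho_z=\Pi_z/r$.

For a box of a Young diagram, let $c$ be its column index minus its row index, and let $\bar c_\lambda$ be the average of $c$ over the $R$ boxes of $\lambda$. We need two further standard facts \cite{FH}. The sum of all $\binom R2$ swaps acts on block $\lambda$ as the scalar $R\bar c_\lambda$. For $\lambda$ with at most $r$ rows, the hook-content formula gives
\[
\frac{\dim\mathcal Q_\lambda^r}{\dim\mathcal Q_\lambda^D}=\prod_{\text{boxes}}\frac{r+c}{D+c}.
\]

If $\lambda$ is measured on $\rho_z^{\otimes R}$, it has at most $r$ rows, so $r+c>0$ in every box. Each swap has expectation $\tr\rho_z^2=1/r$. Hence $\mathbb E(r+\bar c_\lambda)=r+(R-1)/(2r)\le2r$. Let $\Phi$ project onto the blocks with at most $r$ rows and $r+\bar c_\lambda\le2r/\eta$. It commutes with $\Pi_z^{\otimes R}$, so $X_z=\Phi\,\Pi_z^{\otimes R}$ is a projector. Markov's inequality gives
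\begin{equation}\label{accept}
\tr(\rho_z^{\otimes R}X_z)=\tr(\rho_z^{\otimes R}\Phi)\ge1-\eta .
\end{equation}

By Schur's lemma, $\mathbb E\,\Pi_z^{\otimes R}$ acts on block $\lambda$ as the scalar $\dim\mathcal Q_\lambda^r/\dim\mathcal Q_\lambda^D$. On the blocks kept by $\Phi$ we have $D+c\ge D/2$. The inequality of arithmetic and geometric means gives $\prod(r+c)\le(r+\bar c_\lambda)^R$. Therefore
\begin{equation}\label{reject}
\|\mathbb EX_z\|\le\Big(\frac{4r}{\eta D}\Big)^R .
\end{equation}

Decode with the measurement operators $O_z=X^{-1/2}X_zX^{-1/2}$, where $X=\sum_zX_z$ is inverted on its support. The Hayashi--Nagaoka inequality \cite{HN} states that $1-O_z\le2(1-X_z)+4\sum_{z'\ne z}X_{z'}$. Take $M=\lfloor\eta\,(\eta D/4r)^R\rfloor$. By Eqs.~\eqref{accept} and \eqref{reject} and independence, the expected error is at most $6\eta$.

Fix projectors whose average error is at most $6\eta$, and keep the better half of the symbols. The read error is then at most $12\eta$. Since $D/r\ge\sqrt\Gamma/2$, the cell has at least $R[\frac12\log\Gamma-O(\log\log\Gamma)]$ bits. By Eq.~\eqref{Wqasym}, this is $(1-o(1))\Wq$.

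\textit{Many copies, $R\gg D^2$.} We use one cell for each component of the Bloch vector. There are $D^2-1$ traceless Hermitian matrices $A_j$ with $\tr(A_iA_j)=D\delta_{ij}$ and $\|A_j\|\le\sqrt2$. To obtain them, replace each pair $\{U,U^\dagger\}$ of nonidentity Weyl operators, taken up to phase, by $(U+U^\dagger)/\sqrt2$ and $i(U-U^\dagger)/\sqrt2$. When $U^\dagger\propto U$, use a Hermitian rephasing of $U$.

Cell $j$ stores a number $u_j\in[0,1]$. Put $H=\sum_js_ju_jA_j$, where the signs $s_j=\pm1$ carry no data and are chosen to keep $\|H\|$ small. For any unit vector $\phi$, Parseval's identity gives $\sum_j\bra\phi A_j\ket\phi^2\le D$. For random signs, Hoeffding's inequality then gives $|\bra\phi H\ket\phi|\le4D$ except with probability $2e^{-8D}$.

The unit sphere has a $1/4$-net of at most $9^{2D}$ points, and $\|H\|$ is at most twice the largest value of $|\bra\phi H\ket\phi|$ on the net. Since $2\cdot9^{2D}e^{-8D}<1$, some choice of signs gives $\|H\|\le8D$. Then
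\[
\rho=\frac1D\Big(1+\frac H{8D}\Big)\quad\text{is a state, and}\quad|\tr(A_j\rho)|=\frac{u_j}{8D}.
\]

To read cell $j$, measure $A_j$ on each copy and take the absolute value of the sample mean. Each outcome has variance at most $2$. If the allowed values of $u_j/8D$ are spaced by $\sqrt{8/(\eta R)}$, Chebyshev's inequality bounds the read error by $\eta$. Each cell has at least $\sqrt{\eta\Gamma}/23$ symbols, so the total size is at least $(1-o(1))\Wq$. This completes the proof of Lemma 2.

\textit{Other regimes mentioned in the main text.} If $R=D^{o(1)}$, a diagonal state suffices. Let $k=\lceil R^2/\eta\rceil$, and choose a prime $q\in(D/2k,D/k]$, which exceeds $k$ for large $D$. Store a polynomial $g$ of degree less than $R$ over $\mathbb Z_q$ as the uniform mixture of the basis states $\ket{u,g(u)}$, for $u=1,\dots,k$. Except with probability $\eta$, the $R$ samples have distinct values of $u$ and so determine $g$. The cell has $R\log q=(1-o(1))R\log D$ bits.

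If $R$ is proportional to $D^2$ and $D\to\infty$, Eq.~\eqref{qbound} is $O(D^2)$. Conversely, apply the few-copy construction to $\lfloor\kappa D^2\rfloor\le R$ copies, where the constant $\kappa$ is small enough that $12\eta<\delta$. Lemma 3 then gives capacity $\Omega(D^2)$.

\subsection{Inputs in general position}

We prove Lemma 3 with random covering codes, as in rate-distortion theory and in Ref.~\cite{ANTV}. Here the inputs themselves supply the random code. Let $B=\sum_jb_j$. From an input $x$, uniform on $[0,1]$, the machine derives a cell index $j$, distributed with probabilities $b_j/B$. It also derives a uniformly random function $g$ from that cell's alphabet to $\{0,1\}$. It reads $z_j$ and outputs $g(z_j)$.

Fix $\delta_1\in(\delta_0,1/2)$ and $\gamma>0$ such that $(1+\gamma)[1-h(\delta_1)]<1-h(\delta_0)$. Put $n_j=\lceil(1+\gamma)Nb_j/B\rceil$. The number of inputs addressing cell $j$ is binomial with mean $Nb_j/B\to\infty$. It therefore exceeds $n_j$ with probability $o(1)$.

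If it does not exceed $n_j$, add independent dummy inputs until there are exactly $n_j$. As $z$ varies, the $2^{b_j}$ words $(g_1(z),\dots,g_{n_j}(z))$ are independent and uniform. A Hamming ball of radius $\delta_1n_j$ has measure at least $2^{-n_j[1-h(\delta_1)]-o(n_j)}\ge2^{-(1-\zeta)b_j}$, for some constant $\zeta>0$. The probability that some such ball contains none of the words is at most $2^{n_j}\exp(-2^{\zeta b_j})=o(1)$.

Call a cell good if it is not overloaded and every ball contains a word. The estimates are uniform in $j$, and they remain valid if we condition on a given input addressing that cell. By Markov's inequality, with probability $1-o(1)$ only a fraction $o(1)$ of the inputs address bad cells.

For any labelling, each good cell has a symbol that mislabels at most $\delta_1n_j$ of its inputs. Writing these symbols gives error at most $(1+\gamma)\delta_1+\epsilon+o(1)$. Letting $\gamma\to0$ and $\delta_1\to\delta_0$ proves Lemma 3.

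\subsection{The generalization bound}

We apply the individual-sample method of Ref.~\cite{BZV} to the memory of Lemma 1. Let $Z_1,\dots,Z_N$ be independent, identically distributed examples, each consisting of the description of an input and a binary label. Let $w$ be any, possibly random, function of them. Independence and data processing give $\sum_iI(Z_i:E)\le B_\eta$.

Consider the test that runs the simulation on the input in $Z_i$ and checks the result against the label. On the joint state of $Z_i$ and $E$, its failure probability is within $\eta$ of the expected training error on example $i$. On the product of the two marginals, it is within $\eta$ of the expected test error. By the quantum Pinsker inequality, the two failure probabilities differ by at most $\sqrt{I(Z_i:E)\ln2/2}$. Averaging over $i$ and using concavity of the square root gives Eq.~\eqref{gen}.

For the converse, let the labels be fair coins independent of the inputs, so that the test error is exactly $1/2$. If $N/\Weff\to\alpha>1$, Lemmas 2 and 3 give an expected training error of at most $1/2-g+o(1)$, where $g>0$ solves $1-h(1/2-g)=1/\alpha$. Since $1-h(1/2-g)=2g^2/\ln2+O(g^4)$, the gap is asymptotically at least
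\[
g=\big[1-O(1/\alpha)\big]\sqrt{\frac{\ln2}{2\alpha}} .
\]

\end{document}
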